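\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
  \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\be{{\mathbf e}}
\def\m{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\Kos{{\mathcal K}}
\def\lpd{\operatorname{lpd}}
\def\lin{\operatorname{lin}}
\def\reg{\operatorname{reg}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\supp{\operatorname{supp}}
\def\ini{\operatorname{in}}
\def\Gr{\operatorname{Gr}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\too{\longrightarrow}

\begin{document}
\title[Weakly Koszul syzygies of multigraded modules]
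{Weakly Koszul syzygies of multigraded modules and a syzygy theorem
for quadratic monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finitely generated graded module over an exterior algebra has a weakly
Koszul (that is, componentwise linear) syzygy. This is known to fail for some
algebras defined by quadratic monomials, and for many Veronese subrings and Segre
products of polynomial rings. We show that it holds for all {\it multigraded}
modules over every quadratic monomial algebra, every Veronese subring of a
polynomial ring, every Segre product of two polynomial rings, and the Pl\"ucker
ring of $\Gr(2,n)$. The base field is arbitrary. For monomial ideals we prove an
analog of Hilbert's syzygy theorem: if $B$ is the Stanley-Reisner ring of a flag
complex and $d=\dim B$, then the $d^{\rm th}$ syzygy of $B/J$ is weakly Koszul
for every monomial ideal $J$. The bound is attained for each such $B$. It comes
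from an exact formula expressing the linearity defect of $B/J$ through the
facets of the complex.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a field, and let $S=K[x_1,\ldots,x_n]$ and
$E=\bigwedge\<x_1,\ldots,x_n\>$ be the polynomial ring and the exterior algebra
on $n$ variables of degree 1. A finitely generated graded module $M$ over a
noetherian Koszul algebra $B$ is {\it weakly Koszul} if, for each $i$, the
submodule generated by $M_i$ has a linear resolution. As in \cite{Y1}, we write
$\lpd_B(M)$ for the least $i$ such that the $i^{\rm th}$ syzygy of $M$ is weakly
Koszul. This is the {\it linearity defect} of Herzog and Iyengar \cite{HI}.
Over $S$ it is at most $n$ by Hilbert's syzygy theorem. Over $E$, where almost
all resolutions are infinite, we have the following.

\begin{thm}[{\cite[Theorem~3.1]{EFS}, \cite[Proposition~4.15]{Y1}}]\label{known}
{\rm (1)} Every finitely generated graded $E$-module $M$ has $\lpd_E(M)<\infty$.

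{\rm (2)} If $n\geq 3$, then $\lpd_E(E/J)\leq n-2$ for every monomial ideal $J$.
\end{thm}

Part (2) sharpens the bound $n-1$ of Herzog and R\"omer \cite{R02}. One would
like to know over which Koszul algebras these two statements survive.

Part (1) was extended by Martinez-Villa and Zacharia \cite{MZ} to finite
dimensional Koszul algebras with noetherian Koszul dual, and by Herzog and
Iyengar \cite{HI} to Koszul algebras which are images of complete intersections
under Golod maps. But it forces the Koszul dual to be graded coherent
(\cite{Y2}), which is a severe restriction. By a theorem of Roos \cite{Ro}, it
fails already for
\begin{equation}\label{Roos}
K[x_1,x_2]/(x_1,x_2)^2\otimes_K K[x_3,x_4]/(x_3,x_4)^2 .
\end{equation}
Conca, Iyengar, Nguyen and R\"omer \cite{CINR} asked whether it holds for all
Veronese subrings and Segre products of polynomial rings, and Nguyen \cite{N2}
found large families of both kinds for which it does not.

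Our first theorem says that the failure disappears when the modules respect the
natural multigrading of the ring.

\begin{thm}\label{main1}
Let $B$ be one of the following Koszul algebras.
\begin{itemize}
\item[(a)] A quotient of $S$ or $E$ by quadratic monomials, with its
$\ZZ^n$-grading.
\item[(b)] A Veronese subring $R^{(c)}$, $c\geq 1$, of a commutative algebra $R$
as in {\rm (a)} (for instance, of $R=S$), with its $\ZZ^n$-grading.
\item[(c)] The Segre product $K[x_{ij}]/I_2$ of two polynomial rings, where $I_2$
is generated by the $2$-minors of the generic $m\times n$ matrix $(x_{ij})$,
with $\deg x_{ij}=\be_i\in\ZZ^m$.
\item[(d)] The Pl\"ucker ring of $\Gr(2,n)$, with
$\deg p_{ij}=\be_i+\be_j\in\ZZ^n$.
\item[(e)] A multigraded Koszul quotient of $S$ or $E$ which is concentrated in
squarefree multidegrees.
\end{itemize}
Then $\lpd_B(M)<\infty$ for every finitely generated multigraded $B$-module $M$.
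\end{thm}

All five cases follow from one criterion, Theorem~\ref{criterion}, which does
not require commutativity and gives an explicit bound. As a consequence, the
Koszul duals of these algebras are coherent in the multigraded sense
(Corollary~\ref{dual}).

Our second theorem extends Theorem~\ref{known} (2). Let $B$ be as in (a), and
let $\Delta$ be the set of all $\sigma\subset\{1,\ldots,n\}$ with
$\prod_{v\in\sigma}x_v\neq 0$ in $B$. It is a flag simplicial complex. Let
$B_\sigma$ be the subalgebra generated by the $x_v$ with $v\in\sigma$.

\begin{thm}\label{main2}
Set $d=\dim\Delta+1$. For every proper monomial ideal $J$ of $B$,
$$\lpd_B(B/J)=\max\{\,\lpd_{B_\sigma}(B_\sigma/(J\cap B_\sigma))\mid
\text{$\sigma$ is a facet of $\Delta$}\,\}\leq d .$$
\end{thm}

If $B$ is the Stanley-Reisner ring $K[\Delta]$, then each $B_\sigma$ is a
polynomial ring, $d$ is the Krull dimension of $B$, and the bound $d$ is
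attained. So an invariant of an infinite resolution is computed by finitely many
finite ones. For the exterior face ring of $\Delta$, and for squarefree ideals of
$K[\Delta]$, the bound improves to $d-2$ when $d\geq 3$ (Corollary~\ref{face}).
Thus the number of variables in Theorem~\ref{known} (2) is replaced by the size
of a largest face. For this improvement we use the case of a simplex, which is
due to Yanagawa \cite{Y1} and Okazaki and Yanagawa \cite{OY}.

The closest earlier results we know for monomial rings concern other invariants.
Backelin \cite{Ba} proved that the Poincar\'e series of the residue field is
rational, Lescot \cite{Le} did the same for multigraded modules, and Backelin and
Roos \cite{BR} proved that the Yoneda algebra is finitely generated. The idea
that a multigrading restores finiteness comes from these papers. The other
ingredients we borrow are credited where they are used.

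Finally, we point out what is not proved here. Our results concern multigraded
modules only. They do not characterize the Koszul algebras for which
Theorem~\ref{known} (1) holds as it stands. Nor do they answer the question,
raised in \cite[\S4]{Y1}, whether finitely generated modules over every
noetherian Koszul algebra have finite regularity.

\section{Preliminaries}
An {\it algebra} means a left noetherian graded $K$-algebra
$B=\bigoplus_{i\geq 0}B_i$ with $B_0=K$ which is generated by $B_1$. Set
$\m=B_{\geq 1}$. Modules are graded left modules unless we say otherwise, and
complexes are indexed homologically. For a nonzero finitely generated module
$M$, let $\iota(M)$ be the least $i$ with $M_i\neq 0$. For any module $M$, set
$$\reg_B(M)=\sup\{\,j-i\mid \Tor^B_i(K,M)_j\neq 0\,\}.$$
We call $M$ {\it $l$-linear} if $\Tor_i^B(K,M)$ is concentrated in degree $i+l$
for all $i$. The algebra $B$ is Koszul if $K$ is $0$-linear. In this case a
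finite dimensional module concentrated in degrees $<e$ has regularity $<e$.
Hence, if $M$ is $0$-linear and $e\geq 0$, then $M_{\geq e}$ is $e$-linear.

Let $\be_1,\ldots,\be_m$ be the unit vectors of $\ZZ^m$, and put
$|\bb|=b_1+\cdots+b_m$ for $\bb\in\ZZ^m$. An algebra $B$ is {\it multigraded} if
it has an $\NN^m$-grading such that, for some integer $\delta\geq 1$,
$$B_i=\bigoplus_{|\bb|=\delta i}B_\bb\qquad\text{for all $i$.}$$
A {\it multigraded module} is a $\ZZ^m$-graded module $M$ such that $M_\bb=0$
unless $\delta$ divides $|\bb|$. We give $M_\bb$ the degree $|\bb|/\delta$.
Every $\ZZ^m$-graded module is a finite direct sum of shifts of such modules, so
nothing is lost. We call $b_v$ the {\it $v$-degree} of an element of $M_\bb$.

A complex $F$ of finitely generated free modules with $F_i=0$ for $i\ll 0$ is
{\it minimal} if $\partial F\subset\m F$. Its {\it linear part} $\lin F$ is
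obtained by choosing homogeneous bases and replacing all entries of degree
$\geq 2$ in the matrices of $\partial$ by $0$ (see \cite{EFS}). Equivalently,
$(\lin F)_i=\bigoplus_p\m^pF_i/\m^{p+1}F_i$, with the differential induced by
$\partial:\m^pF_i\to\m^{p+1}F_{i-1}$. So $\lin$ is a functor, and it preserves
multigradings. If $F$ is the minimal free resolution of $M$, we set
\begin{equation}\label{lpd}
\lpd_B(M)=\sup\{\,i\mid H_i(\lin F)\neq 0\,\}.
\end{equation}
In particular, $\lpd_B(0)=-\infty$. When $B$ is Koszul and $M\neq 0$, this agrees
with the definition in the introduction, because a module is weakly Koszul if and
only if the linear part of its resolution has no homology in positive degrees
(\cite{R02}, \cite[Proposition~4.1]{Y1}). We will always work with \eqref{lpd}.

If $B$ is a quotient of $S$ or $E$, we regard each module as a bimodule. In the
exterior case we use the rule $ub=(-1)^{\deg u\deg b}bu$. Degree preserving
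homomorphisms are then bimodule maps, and ideals and quotient rings of $B$ get
their usual bimodule structures.

The next three lemmas are known. We include the short proofs. By a
{\it quadratic monomial algebra} we mean a quotient of $S$ or $E$ by an ideal
generated by monomials of degree 2.

\begin{lem}[{cf.\ \cite{Fr,HHR}}]\label{variables}
Let $B$ be a quadratic monomial algebra, and $\fa$ an ideal generated by
variables. Then $B/\fa$ is $0$-linear and $\fa$ is $1$-linear. In particular,
$B$ is Koszul.
\end{lem}

\begin{proof}
If $x_v\notin\fa$, the annihilator $\fa'$ of $x_v$ in $B/\fa$ is again generated
by variables, and
$$0\too (B/\fa')(-1)\too B/\fa\too B/(\fa,x_v)\too 0$$
is exact. By induction on $i$, and for fixed $i$ on the number of generators of
$\fa$, the space $\Tor_i^B(K,B/\fa)$ is concentrated in degree $i$.
\end{proof}

For an algebra $R$ and $c\geq 1$, let $R^{(c)}=\bigoplus_{k\geq 0}R_{kc}$ be the
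Veronese subring. For an $R$-module $N$ and $e\geq 0$, let $N^{[e]}$ be the
$R^{(c)}$-module which has $N_{e+kc}$ in degree $k$ for $k\geq 0$ and is zero in
negative degrees.

\begin{lem}[{cf.\ \cite{ABH}}]\label{Veronese}
If $R$ is a commutative Koszul algebra and $N$ is a finitely generated $0$-linear
$R$-module, then $N^{[e]}$ is $0$-linear over $R^{(c)}$ for all $e\geq 0$.
\end{lem}

\begin{proof}
We prove that $\Tor_i^{R^{(c)}}(K,N^{[e]})$ is concentrated in degree $i$, for
all $N$ and $e$ at once, by induction on $i$. Since $N_{\geq e}(e)$ is
$0$-linear, we may assume that $e=0$. Let $N'(-1)$ be the kernel of
$R\otimes_KN_0\to N$. Then $N'$ is $0$-linear, and the exact sequence
$$0\too (N')^{[c-1]}(-1)\too R^{(c)}\otimes_KN_0\too N^{[0]}\too 0$$
gives both the case $i=0$ and the inductive step.
\end{proof}

\begin{lem}[{cf.\ \cite{N1}}]\label{split}
Let $0\to L\to M\to N\to 0$ be an exact sequence of finitely generated modules
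over an algebra $B$. If $\Tor_i^B(K,L)\to\Tor_i^B(K,M)$ is injective for all
$i$, then
$$\lpd_B(L)\leq\max\{\,\lpd_B(M),\ \lpd_B(N)-1\,\}.$$
\end{lem}

\begin{proof}
Lift $L\to M$ to a map $F\to F'$ of minimal free resolutions. It is injective
modulo $\m$, hence split injective in each homological degree. So its cokernel
$F''$ is a minimal free resolution of $N$, and
$0\to\lin F\to\lin F'\to\lin F''\to 0$ is exact. Now take homology.
\end{proof}

\section{Multigraded modules}
The following lemma is the key to this section. The truncation used in its proof
is familiar from the theory of Golod rings. For the relation between Golod maps
and regularity one, see \cite[Proposition~5.8]{HI}. Note that we do not assume
that $P\to B$ is surjective.

\begin{lem}\label{key}
Let $P\to B$ be a homomorphism of multigraded algebras with $\reg_P(B)\leq 1$,
and let $F$ be a minimal complex of multigraded free $B$-modules. Then
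$$\Tor_i^P(K,F)\cong\Tor_i^P(K,\lin F)$$
as multigraded vector spaces, for all $i$.
\end{lem}

\begin{proof}
Let $G$ be the minimal free resolution of the right $P$-module $K$, and put
$Y=G\otimes_PB$. This is a complex of right $B$-modules, and
$\Tor^P_i(K,X)=H_i(Y\otimes_BX)$ for $X=F$ and for $X=\lin F$. Let $Y_{i,j}$ be
the component of degree $j$ of $Y_i$. We have $Y_{i,j}=0$ for $j<i$, and
$H_i(Y)_j=0$ for $j\geq i+2$ by the assumption.

For each $i$, choose a multigraded complement $W_{i,i+1}$ to the space of cycles
in $Y_{i,i+1}$. Put $W_{i,j}=0$ for $j\leq i$ and $W_{i,j}=Y_{i,j}$ for
$j\geq i+2$. Both the differential and the action of $\m$ increase $j-i$. Hence
$W$ is a subcomplex of right $B$-modules of $Y$. It is exact. Indeed, $\partial$
is injective on $W_{i,i+1}$, while for $j\geq i+2$ every cycle of $Y_{i,j}$ lies
in $\partial(Y_{i+1,j})=\partial(W_{i+1,j})$.

Thus $Y\to\overline Y:=Y/W$ is a quasi-isomorphism. As $F$ and $\lin F$ are
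bounded below complexes of free modules, the maps
$$Y\otimes_BF\too\overline Y\otimes_BF\qquad\text{and}\qquad
Y\otimes_B\lin F\too\overline Y\otimes_B\lin F$$
are quasi-isomorphisms too. The module $\overline Y_i$ is concentrated in degrees
$i$ and $i+1$, so it is annihilated by $B_{\geq 2}$. Therefore the entries of
degree $\geq 2$ in the differential of $F$ act as zero on $\overline Y$, and the
complexes $\overline Y\otimes_BF$ and $\overline Y\otimes_B\lin F$ are the same.
\end{proof}

We will apply the lemma once for each coordinate of the multigrading. Let $B$ be
a multigraded algebra. For $1\leq v\leq m$, let $C_v$ be the subalgebra of
elements of $v$-degree 0. It is also a quotient of $B$, hence left noetherian.
Let $Z$ be a finite, possibly empty, set of nonzero multihomogeneous central
elements of $B$ of degree 1, and let $Z_v\subset Z$ consist of those of positive
$v$-degree. Let $P_v$ be the polynomial ring over $C_v$ with one central variable
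for each element of $Z_v$. There is a natural homomorphism $P_v\to B$ of
multigraded algebras.

\begin{dfn}
We call $Z$ a {\it frame} of $B$ if $\reg_{P_v}(B)\leq 1$ for all $v$.
\end{dfn}

For a complex $X$ of $B$-modules and $Z'\subset Z$, let $\Kos(Z';X)$ be the
Koszul complex. It is the iterated mapping cone of the multiplications by the
elements of $Z'$. In particular, $\Kos(\emptyset;X)=X$.

\begin{prop}\label{slice}
Let $Z$ be a frame of $B$, and let $F$ be the minimal free resolution of a
finitely generated multigraded module $M$. Fix $v$ and $j\in\ZZ$. If
$\Kos(Z_v;M)$ is exact in $v$-degree $j$, then so is $\Kos(Z_v;\lin F)$.
\end{prop}

\begin{proof}
Let $G$ be the minimal free resolution of the right $C_v$-module $K$. Its tensor
product with the Koszul complex on the variables of $P_v$ resolves $K$ over
$P_v$. So, for any bounded below complex $X$ of $B$-modules,
$$\Tor_i^{P_v}(K,X)=H_i(G\otimes_{C_v}\Kos(Z_v;X)).$$
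The complex $G$ lives in $v$-degree 0. Hence the part of $v$-degree $j$ of this
space is $H_i(G\otimes_{C_v}X')$, where $X'$ is the part of $v$-degree $j$ of
$\Kos(Z_v;X)$.

For $X=F$ the complex $X'$ is exact by the assumption, so $\Tor^{P_v}_i(K,F)$
vanishes in $v$-degree $j$ for all $i$. Now take $X=\lin F$. By Lemma~\ref{key},
$G\otimes_{C_v}X'$ is exact. Suppose that $X'$ is not exact, and let $i$ be least
with $H_i(X')\neq 0$. Then
$$H_i(G\otimes_{C_v}X')\cong K\otimes_{C_v}H_i(X').$$
This is nonzero by Nakayama's lemma, since the degrees of $H_i(X')$ are bounded
below. We have a contradiction.
\end{proof}

If $Z$ is a frame, then $B$ is generated in degrees $\leq 1$ as a $P_v$-module.
So a finitely generated $B$-module $M$ is finitely generated over the left
noetherian ring $P_v$. The homology of $\Kos(Z_v;M)$ is annihilated by $Z_v$, and
is therefore finitely generated over $C_v$. Hence there is an integer $a_v$ such
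that
\begin{equation}\label{box}
\text{$\Kos(Z_v;M)$ is exact in all $v$-degrees $>a_v$.}
\end{equation}

\begin{thm}\label{criterion}
Let $B$ be a multigraded algebra with a frame $Z$, and $M\neq 0$ a finitely
generated multigraded $B$-module. If $\ba=(a_1,\ldots,a_m)$ satisfies
\eqref{box} for all $v$, then
$$\lpd_B(M)\leq \frac{|\ba|}{\delta}-\iota(M)<\infty .$$
\end{thm}

\begin{proof}
Let $F$ be the minimal free resolution of $M$, and put $T=\Kos(Z;\lin F)$. By
Proposition~\ref{slice}, $\Kos(Z_v;\lin F)$ is exact in all $v$-degrees $>a_v$.
The complex $T$ is obtained from it by taking cones of maps which preserve the
$v$-degree, so $T$ has the same property. This holds for every $v$. Therefore
$H_i(T)_\bb\neq 0$ implies $|\bb|\leq|\ba|$.

On the other hand, $F_p$ is concentrated in degrees $\geq p+\iota(M)$, so $T_i$
is concentrated in degrees $\geq i+\iota(M)$. Hence $H_i(T)=0$ for
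$i>|\ba|/\delta-\iota(M)$.

Finally, for a complex $X$ of finitely generated modules and $z\in Z$, the module
$H_i(X)/zH_i(X)$ embeds in $H_i(\Kos(z;X))$. By Nakayama's lemma and induction on
the size of $Z$, the vanishing of $H_i(T)$ implies that of $H_i(\lin F)$.
\end{proof}

It remains to find frames.

\begin{prop}\label{frame monomial}
{\rm (1)} Let $R$ be a commutative quadratic monomial algebra and $c\geq 1$. Then
$\{\,x_v^c\mid x_v^2\neq 0\,\}$ is a frame of $R^{(c)}$.

{\rm (2)} The empty set is a frame of every quadratic monomial quotient of $E$.
\end{prop}

\begin{proof}
Let $R$ be a quadratic monomial algebra of either kind, and fix $v$. Let $R'$ be
the subalgebra generated by the variables other than $x_v$. Let $Q$ be the ideal
of $R'$ generated by those of them which annihilate $x_v$, and put $N=R'/Q$. By
Lemma~\ref{variables}, $N$ and $Q(1)$ are $0$-linear over $R'$.

(2) We have $P_v=R'$ and $R=R'\oplus Nx_v\cong R'\oplus N(-1)$. Hence
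$\reg_{P_v}(R)\leq 1$.

(1) Put $B=R^{(c)}$, so that $\delta=c$ and $C_v=(R')^{(c)}$. If $x_v^2=0$, then
$P_v=C_v$ and $B\cong C_v\oplus N^{[c-1]}(-1)$, and we are done by
Lemma~\ref{Veronese}.

Assume that $x_v^2\neq 0$. Then $R=R'\oplus\bigoplus_{j\geq 1}Nx_v^j$, and
$P_v=C_v[z]$ with $z\mapsto x_v^c$. Sorting by the residue of $j$ modulo $c$
gives a decomposition of $P_v$-modules
$$B\cong P_v/z(Q\cap C_v)P_v\ \oplus\
\bigoplus_{r=1}^{c-1}P_v\otimes_{C_v}N^{[c-r]}(-1).$$
By Lemma~\ref{Veronese}, the last $c-1$ summands are $1$-linear. By the same
lemma, $Q\cap C_v\cong (Q(1))^{[c-1]}(-1)$ is $1$-linear over $C_v$. So the ideal
$z(Q\cap C_v)P_v$ is $2$-linear, and the first summand has regularity $\leq 1$.
\end{proof}

\begin{prop}\label{frame Segre}
For the algebras in Theorem~\ref{main1} {\rm (c)} and {\rm (d)}, the set of all
variables is a frame.
\end{prop}

\begin{proof}
Permuting the rows in (c), or the indices in (d), gives automorphisms of $B$. So
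it suffices to treat $v=1$. Write $B=K[X]/I$. Let $z_1,\ldots,z_r$ be the
variables of positive $1$-degree, and $X'$ the set of the others. We claim that,
for a suitable monomial order and numbering of the $z_j$,
\begin{equation}\label{initial}
\ini(I)=I_0K[X]+z_1Q_1K[X]+\cdots+z_rQ_rK[X],
\end{equation}
where $I_0\subset K[X']$ is generated by quadratic monomials and
$Q_1\supset\cdots\supset Q_r$ are ideals of $K[X']$ generated by variables.

In case (c), the $2$-minors form a Gr\"obner basis with initial terms
$x_{ij}x_{kl}$ for $i<k$ and $j<l$ (see \cite{BC}). We take $z_j=x_{1j}$ and
$Q_j=(x_{kl}\mid k\geq 2,\ l>j)$. In case (d), the Pl\"ucker quadrics form a
Gr\"obner basis with initial terms $p_{il}p_{jk}$ for $i<j<k<l$
(see \cite[Chapter~14]{MS}). The ideal attached to $p_{1l}$ is
$(p_{jk}\mid 1<j<k<l)$, and we list the $p_{1l}$ by decreasing $l$. This proves
the claim.

Since $K[X']$ is the part of $1$-degree 0 of $K[X]$, we have
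$\ini(I\cap K[X'])=I_0$. Put $C=K[X']/I_0$ and $P=C[z_1,\ldots,z_r]$, and let $L$
be the image of $\ini(I)$ in $P$. For homogeneous ideals $I'\subset I$ of $K[X]$,
the graded Betti numbers of $K[X]/I$ over $K[X]/I'$ are at most those of
$K[X]/\ini(I)$ over $K[X]/\ini(I')$ (see \cite[\S3]{BC}). Applying this to
$I'=(I\cap K[X'])K[X]$, we get $\reg_{P_1}(B)\leq\reg_P(P/L)$.

For a monomial $\mu\neq 1$ in the $z_j$, let $\min\mu$ be the least index of a
variable dividing it. Since the $Q_j$ decrease, \eqref{initial} gives
$L=\bigoplus_{\mu\neq 1}\mu\,Q_{\min\mu}C$. The summands with $\min\mu\leq j$
form an ideal $L_j$ of $P$, and
$$L_j/L_{j-1}\cong Q_jC\otimes_K
\bigl(K[z_1,\ldots,z_r]/(z_1,\ldots,z_{j-1})\bigr)(-1).$$
This $P$-module is $2$-linear by Lemma~\ref{variables}. Hence $L=L_r$ is
$2$-linear, and $\reg_P(P/L)\leq 1$.
\end{proof}

\begin{prop}\label{frame squarefree}
Let $B$ be a multigraded Koszul quotient of $S$ or $E$ such that $B_\bb=0$ unless
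$\bb\in\{0,1\}^m$. Then the empty set is a frame of $B$.
\end{prop}

\begin{proof}
Fix $v$, and write $B=C_v\oplus N$, where $N$ is the part of $v$-degree 1. We
have to show that $N$ is $1$-linear over $C_v$. Let $F$ be the minimal free
resolution of $K$ over $B$, and let $G$ and $X$ be its parts of $v$-degree 0
and 1. Then $G$ is the minimal free resolution of $K$ over $C_v$, and $X$ is
exact. There is an exact sequence
$$0\too N\otimes_{C_v}G\too X\too\overline X\too 0,$$
where $\overline X$ is a minimal complex of free $C_v$-modules whose basis
consists of the basis elements of $F$ of $v$-degree 1. Since $B$ is Koszul,
$\overline X_{i+1}$ is generated in degree $i+1$.

Let $F'$ be the minimal free resolution of $N$ over $C_v$. The minimal complex
$F'\otimes_{C_v}G$ is quasi-isomorphic to $N\otimes_{C_v}G$. So it is isomorphic
in the derived category to the shift of $\overline X$ whose $i^{\rm th}$ term is
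$\overline X_{i+1}$. Minimal complexes which are isomorphic in the derived
category are isomorphic. Hence the direct summand $F'_i\otimes_{C_v}G_0=F'_i$ is
generated in degree $i+1$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main1}.}
Each algebra in the list has a frame by Propositions~\ref{frame monomial},
\ref{frame Segre} and \ref{frame squarefree}. Apply Theorem~\ref{criterion}.
\qed

\begin{exmp}
(1) Give $x_1,x_2$ the degree $\be_1$ and $x_3,x_4$ the degree $\be_2$ in the ring
\eqref{Roos}. By Proposition~\ref{frame squarefree}, every finitely generated
$\ZZ^2$-graded module has finite linearity defect. By \cite{Ro}, $\ZZ^2$ cannot
be replaced by $\ZZ$.

(2) Let $n\geq 2$ and $i\geq 1$, and let $M$ be the $i^{\rm th}$ cosyzygy of $K$
over $E$. Its minimal free resolution splices $i$ terms of the injective
resolution of $K$ with the free resolution of $K$, through a map of degree $n$.
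All other maps are linear, so $\lpd_E(M)=i$. Here we can take $\ba=0$, and
$\iota(M)=-(n+i-1)$. Thus the bound of Theorem~\ref{criterion} exceeds the true
value by only $n-1$. In particular, Theorem~\ref{main1} admits no bound depending
on $B$ alone.
\end{exmp}

The Koszul dual $B^!=\Ext_B^*(K,K)$ of a multigraded Koszul algebra inherits a
multigrading. It need not be noetherian, but we define regularity over it as
in \S2.

\begin{cor}\label{dual}
Let $B$ be a multigraded Koszul algebra with a frame. Then every finitely
presented multigraded $B^!$-module has finite regularity. In particular, all of
its syzygies are finitely generated.
\end{cor}

\begin{proof}
We follow \cite[\S4]{Y2}, keeping track of multidegrees. Let $N$ be such a
module. Since $N/N_{\geq s}$ has regularity $<s$, the truncation $N_{\geq s}$ is
presented by a multihomogeneous matrix of linear forms for $s\gg 0$, and it
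suffices to treat $N_{\geq s}$. Such a matrix is the map
$$B^!(-1)\otimes_KM_1^*\too B^!\otimes_KM_0^*$$
attached by Koszul duality to a finite dimensional multigraded $B$-module
$M=M_0\oplus M_1$. The linearity defect of $M$ is the supremum of
$\reg_{B^!}(H^i)+i$ over the cohomology modules $H^i$ of this two-term complex
(\cite[\S3]{Y2}, extending \cite[Theorem~4.7]{Y1}). Hence its cokernel has finite
regularity by Theorem~\ref{criterion}.
\end{proof}

For example, if $B$ is the exterior face ring of a flag complex $\Delta$, then
$B^!$ is the free algebra on the vertices modulo the commutators of the pairs
which are edges of $\Delta$. So this algebra is $\ZZ^n$-graded coherent for every
graph.

\begin{rem}
Over a commutative Koszul algebra, the modules of finite linearity defect have
rational Poincar\'e series with a common denominator (\cite[1.8]{HI}). By
Theorem~\ref{main1}, this applies for instance to all monomial ideals of a
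Veronese ring $S^{(c)}$. We do not know whether Theorem~\ref{main1} extends to
all Segre products with three or more factors, or to all Grassmannians.
\end{rem}

\section{Syzygies of monomial ideals}
In this section $B$ is a quadratic monomial algebra with its $\ZZ^n$-grading, and
$[n]=\{1,\ldots,n\}$. As in the introduction, $\Delta$ consists of the
$\sigma\subset[n]$ with $\prod_{v\in\sigma}x_v\neq 0$, and $d=\dim\Delta+1$. For
$\bb\in\NN^n$, put $\supp(\bb)=\{\,v\mid b_v>0\,\}$.

Let $M$ be a finitely generated $\NN^n$-graded $B$-module. For $W\subset[n]$, set
$$M_W=\bigoplus_{\supp(\bb)\subset W}M_\bb .$$
In particular, $B_W$ is the quadratic monomial algebra generated by the $x_v$
with $v\in W$. It is both a subalgebra and a quotient of $B$. Likewise, $M_W$ is
both a $B_W$-submodule and a quotient $B$-module of $M$.

\begin{lem}\label{restriction}
We have $\lpd_B(M_W)=\lpd_{B_W}(M_W)\leq\lpd_B(M)$.
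\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $M$. Then $F_W$ is the minimal free
resolution of $M_W$ over $B_W$, and $\lin(F_W)=(\lin F)_W$. This gives the
inequality.

For the equality we use the argument of \cite[Proposition~2.3]{CINR}. The minimal
free resolution $L$ of $B_W$ over $B$ is linear by Lemma~\ref{variables}. The
minimal complex $L\otimes_{B_W}F_W$ of free $B$-modules is quasi-isomorphic to
$F_W$, so it is the minimal free resolution of $M_W$ over $B$. Its linear part is
$L\otimes_{B_W}\lin(F_W)$, which is quasi-isomorphic to $\lin(F_W)$.
\end{proof}

\begin{dfn}
We say $M$ is {\it supported on $\Delta$} if $\supp(\bb)\in\Delta$ whenever
$M_\bb\neq 0$.
\end{dfn}

For monomial ideals $J\subset J'$ of $B$, the module $J'/J$ is supported on
$\Delta$. Its syzygies usually are not.

\begin{thm}\label{facets}
If $M$ is supported on $\Delta$, then
$$\lpd_B(M)=\max\{\,\lpd_{B_\sigma}(M_\sigma)\mid
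\text{$\sigma$ is a facet of $\Delta$}\,\}.$$
\end{thm}

The proof is a splitting argument, in the spirit of those used by Nguyen and Vu
\cite{NV} over a polynomial ring. We need one more lemma.

\begin{lem}\label{MV}
Let $M$ be supported on $\Delta$, and let $u\neq v$ be vertices with
$\{u,v\}\notin\Delta$. Put $U=[n]\setminus\{v\}$, $V=[n]\setminus\{u\}$ and
$W=U\cap V$. Then the natural sequence of $B$-modules
\begin{equation}\label{MV for M}
0\too M\too M_U\oplus M_V\too M_W\too 0
\end{equation}
is exact, and $\Tor_i^B(K,M)\to\Tor_i^B(K,M_U\oplus M_V)$ is injective for
all $i$.
\end{lem}

\begin{proof}
If $M_\bb\neq 0$, then $\supp(\bb)$ is contained in $U$ or in $V$. This proves
the exactness. In particular,
$0\to B\to B_U\oplus B_V\to B_W\to 0$ is exact. Let
$\varepsilon:G\to M_W$ be the minimal free resolution over $B_W$. Tensoring with
$G$ over $B_W$ gives an exact sequence of complexes of $B$-modules
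\begin{equation}\label{MV for G}
0\too B\otimes_{B_W}G\too(B_U\oplus B_V)\otimes_{B_W}G\too G\too 0 .
\end{equation}
Since $M_W$ is a $B_W$-submodule of $M$, of $M_U$ and of $M_V$, the rule
$b\otimes g\mapsto b\,\varepsilon(g)$ defines a morphism from \eqref{MV for G} to
\eqref{MV for M}. On the right hand terms it is the quasi-isomorphism
$\varepsilon$. Hence the connecting map
$$\Tor_{i+1}^B(K,M_W)\too\Tor_i^B(K,M)$$
factors through the connecting map of \eqref{MV for G}. To show that the latter
is zero, it suffices to prove that
$$\alpha:\Tor_i^B(K,B\otimes_{B_W}G)\too\Tor_i^B(K,B_U\otimes_{B_W}G)$$
is injective.

For a complex $X$ there is a natural map $\Tor_i^B(K,X)\to H_i(K\otimes_BX)$. It
is bijective for the complex of free modules $X=B\otimes_{B_W}G$. Moreover,
$K\otimes_B-$ turns the map $B\otimes_{B_W}G\to B_U\otimes_{B_W}G$ into the
identity of $K\otimes_{B_W}G$. So the composite of $\alpha$ with the natural map
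for $B_U\otimes_{B_W}G$ is bijective, and $\alpha$ is injective.
\end{proof}

\noindent{\it Proof of Theorem~\ref{facets}.}
Let $l$ be the right hand side. By Lemma~\ref{restriction}, we have
$\lpd_B(M)\geq l$, and $\lpd_{B_\tau}(M_\tau)\leq l$ for every face $\tau$ of
$\Delta$. We prove that $\lpd_B(M)\leq l$ by induction on $n$.

If $[n]\in\Delta$, there is nothing to prove. Otherwise, since the relations of
$B$ are quadratic, there are vertices $u\neq v$ with $\{u,v\}\notin\Delta$. Take
$U,V,W$ as in Lemma~\ref{MV}. By Lemma~\ref{split},
$$\lpd_B(M)\leq\max\{\,\lpd_B(M_U),\ \lpd_B(M_V),\ \lpd_B(M_W)-1\,\}.$$
The $B_U$-module $M_U$ is supported on the complex
$\{\,\tau\in\Delta\mid\tau\subset U\,\}$ attached to $B_U$. Hence
$\lpd_B(M_U)=\lpd_{B_U}(M_U)\leq l$ by Lemma~\ref{restriction} and the induction
hypothesis. The same holds for $V$ and $W$.
\qed

\medskip

For $\sigma\in\Delta$, the algebra $B_\sigma$ is an exterior algebra, or a
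polynomial ring modulo the squares of some variables. The results of \S3 control
this case.

\begin{thm}\label{syzygy}
Let $M$ be a finitely generated $\NN^n$-graded $B$-module such that $M_\bb=0$
whenever $B_\bb=0$. Then $\lpd_B(M)\leq d$. That is, the $d^{\rm th}$ syzygy of
$M$ is weakly Koszul.
\end{thm}

\begin{proof}
The module $M$ is supported on $\Delta$. By Theorem~\ref{facets}, we may replace
$B$ and $M$ by $B_\sigma$ and $M_\sigma$. So we assume that $[n]\in\Delta$, and
show that $\lpd_B(M)\leq n$.

Let $T=\{\,v\mid x_v^2=0\,\}$, and let $D$ be the set of all $\bb\in\NN^n$ with
$b_v\leq 1$ for every $v\in T$. Let $F$ be the minimal free resolution of $M$.
Take the frame of Proposition~\ref{frame monomial}. For $v\in T$ we have
$Z_v=\emptyset$, and $M$ vanishes in all $v$-degrees $\geq 2$. By
Proposition~\ref{slice}, $\lin F$ is exact in every multidegree outside $D$. So
it suffices to show that $(F_i)_\bb=0$ for $i>n$ and $\bb\in D$.

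In the exterior case $T=[n]$, so $|\bb|\leq n$, while $F_i$ is concentrated in
degrees $\geq i$. In the commutative case, $S\to B$ is bijective in all
multidegrees belonging to $D$, and $D$ is closed under passing to smaller vectors
of $\NN^n$. Hence the bar complexes computing $\Tor^S(K,M)$ and $\Tor^B(K,M)$
coincide in each multidegree $\bb\in D$. By Hilbert's syzygy theorem, $F_i$ has
no generator with multidegree in $D$ when $i>n$. Therefore it has no nonzero
element with multidegree in $D$.
\end{proof}

Theorem~\ref{main2} is the case $M=B/J$ of Theorems~\ref{facets} and
\ref{syzygy}.

\begin{exmp}
Let $B=K[\Delta]$ and $J=(x_1^2,\ldots,x_n^2)$. For $\sigma\in\Delta$, the module
$(B/J)_\sigma$ is resolved over the polynomial ring $B_\sigma$ by a Koszul complex
of length $\#\sigma$ whose linear part has zero differential. Hence
$\lpd_B(B/J)=d$. So the bound of Theorem~\ref{syzygy} is attained for every flag
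complex.
\end{exmp}

Applying Theorem~\ref{facets} to the ideal $J$ itself, we get the following.

\begin{cor}
Let $\Delta$ be a flag complex. A monomial ideal $J$ of $K[\Delta]$ is weakly
Koszul over $K[\Delta]$ if and only if $J\cap K[x_v\mid v\in\sigma]$ is a
componentwise linear ideal of the polynomial ring $K[x_v\mid v\in\sigma]$ for
every facet $\sigma$.
\end{cor}

We finish with squarefree ideals. Write $K\<\Delta\>$ for the exterior face ring
of $\Delta$. Let $\Gamma$ be a simplicial complex on a set $\sigma$ of $r$
vertices. (We require $\emptyset\in\Gamma$, but not every vertex need be a face.)
Okazaki and Yanagawa \cite[Theorems~1.1 and 1.2]{OY} proved that the linearity
defect of $K[\Gamma]$ over the polynomial ring on $\sigma$ equals that of
$K\<\Gamma\>$ over the exterior algebra on $\sigma$. Denote it by $\lpd(\Gamma)$.
They also proved that, for $r\geq 4$, it equals $r-2$ if and only if $\Gamma$ is
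an $r$-gon. By Theorem~\ref{known} (2) and the evident cases $r\leq 2$, we always
have $\lpd(\Gamma)\leq\max\{1,r-2\}$.

\begin{cor}\label{face}
Let $\Delta$ be a flag complex of dimension $d-1$, and $\Gamma$ a subcomplex. Put
$\Gamma_\sigma=\{\,\tau\in\Gamma\mid\tau\subset\sigma\,\}$. Then
$$\lpd_{K[\Delta]}(K[\Gamma])=\lpd_{K\<\Delta\>}(K\<\Gamma\>)
=\max\{\,\lpd(\Gamma_\sigma)\mid\text{$\sigma$ is a facet of $\Delta$}\,\},$$
and this number is at most $\max\{1,d-2\}$. If $d\geq 4$, it equals $d-2$ if and
only if $\Gamma_\sigma$ is a $d$-gon for some facet $\sigma$ with $d$ vertices.
\end{cor}

\begin{proof}
The equalities follow from Theorem~\ref{facets}, applied to $K[\Delta]$ and to
$K\<\Delta\>$. The remaining assertions follow from the facts just quoted. For
the last one, note that a facet with fewer than $d$ vertices contributes at most
$\max\{1,d-3\}$, which is less than $d-2$ when $d\geq 4$.
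\end{proof}

\end{document}
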